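\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\Si}{\Sigma}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Small rank and arithmeticity in the Fibonacci TQFT]{Mapping classes of small rank and an arithmeticity criterion for the Fibonacci TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fibonacci representation of the mapping class group of a closed surface of genus $g$ has dimension exponential in $g$. We show that for $g\geq 4$ its image contains a matrix of infinite order which differs from the identity by a matrix of rank less than $g$. We then prove a criterion for arithmeticity: if the Fibonacci invariant of a single spatial graph made of two trees joined by a braid is zero, then the image is a cocompact arithmetic lattice in every large genus. The same conclusion holds if the image is arithmetic for a single sphere with at least six holes. We do not decide whether these hypotheses are satisfied.
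\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $SO(3)$-TQFT at a fifth root of unity $\zeta$ has just one non-trivial color, and is known as the Fibonacci theory. It assigns to the closed surface $\Si_g$ a hermitian space $V(\Si_g)$ over $\BQ(\zeta)$ of dimension
$$\Big(\frac{5+\sqrt5}{2}\Big)^{g-1}+\Big(\frac{5-\sqrt5}{2}\Big)^{g-1}.$$
Dehn twists generate a group $\Gamma_g$ of unitary operators on this space. By \cite{GM}, this group preserves a $\BZ[\zeta]$-lattice. The stabilizer $\Lambda_g$ of the lattice in $SU(V(\Si_g))$ is a cocompact arithmetic group. One says that $\Gamma_g$ is {\em arithmetic} if $\Gamma_g\cap\Lambda_g$ has finite index in $\Lambda_g$, and {\em thin} otherwise. The same words are used for surfaces with boundary.

It is a well-known problem to decide which case occurs. The group $\Gamma_g$ is Zariski dense modulo scalars \cite{FLW}, and much is known about the congruence quotients of quantum representations \cite{MR,DGS}. Funar and Pitsch \cite{FP} relate the problem to the question of whether the kernel is generated by powers of Dehn twists. Deroin and March\'e \cite{DM} show that for five small surfaces with boundary the Fibonacci image is a lattice of real rank one. We know of no published result deciding the question in large genus. Note that $\Lambda_g$ has no non-trivial unipotent element, so the method by which Venkataramana \cite{Ve} treats the Burau representation does not apply.

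We do not settle the problem here. We prove two things about it. The first, Theorem~\ref{rank}, is unconditional: {\em for $g\geq4$, the group $\Gamma_g$ contains an element $f$ of infinite order with $\operatorname{rank}(f-1)<g$.} This rank is logarithmic in the dimension. For comparison, an arithmetic group would contain such elements with $\operatorname{rank}(f-1)=2$, while both eigenspaces of a non-separating Dehn twist have exponentially large dimension.

The second result gives sufficient conditions for arithmeticity, each of which concerns one planar surface only. A pants decomposition of a holed sphere determines a vector, which we call a {\em tree vector}, by giving the non-trivial color to all curves and holes. The inner product of two tree vectors is, up to a non-zero factor, the invariant of a spatial graph formed by joining the leaves of two trivalent trees by a braid. Theorems~\ref{ABC} and~\ref{main} together say: {\em if two tree vectors of some holed sphere are orthogonal, or if the image is arithmetic for some sphere with at least six holes, then $\Gamma_g$ is arithmetic for all large $g$.}

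Thus one vanishing graph evaluation would prove arithmeticity. On the other hand, a proof that $\Gamma_g$ is thin for infinitely many $g$ would prove that none of these evaluations vanishes, and that the image is thin for all spheres with at least six holes. We know no vanishing example, and there may well be none (see Remark~\ref{planar}).

Several ingredients of the proofs are borrowed. That a strand of trivial color can switch off a braid is the basis of the two-qubit gates in \cite{BHZS}, and the use of commutators to combine such switches goes back to Barrington \cite{Ba}. Section~\ref{sec.sub} contains exact versions of two devices from quantum computing, namely linear combinations of unitaries \cite{CW} and oblivious amplitude amplification \cite{BCCKS}. The finite differences in Lemma~\ref{traces} are those of the easier Waring problem \cite{Wr}. Lemma~\ref{kneser} adapts Kneser's method of moving vectors by stabilizers of other vectors \cite{K}.

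\section{The Fibonacci TQFT}\label{sec.tqft}

Put $K=\BQ(\zeta)$, $\BO=\BZ[\zeta]$ and $F=\BQ(\sqrt5)$, and let $\BO_F$ be the ring of integers of $F$. The colors of the theory are $0$ and $2$, and we write $\tau$ for the latter. The boundary components of a compact oriented surface $S$ are called holes, and $\Mod(S)$ is the group of mapping classes fixing them pointwise. A coloring $c$ of the holes gives a hermitian $K$-vector space $V(S,c)$. We omit $c$ when all holes are colored $\tau$. Let $S_n$ be the sphere with $n$ holes, and $V_n=V(S_n)$.

The hermitian forms are definite at one real place of $F$, which we call the {\em definite place}. In particular every $K$-subspace is non-degenerate. Closures, norms and absolute values refer to the definite place. Signatures refer to the other real place, the {\em indefinite place}.

We use the following facts. For the first two, see \cite{BHMV}.
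\begin{enumerate}
\item Cutting along disjoint curves decomposes $V(S,c)$ as an orthogonal sum, over the colorings of these curves, of the tensor products of the spaces of the pieces. A hole colored $0$ may be filled by a disk. The space of a pair of pants is zero if exactly one hole is colored $\tau$, and is a line otherwise. The space of a one-holed torus colored $\tau$ is a line. The plane $V_4$ has signature $(1,1)$.
\item Let $e_\gamma$ be the projector onto the summand where the curve $\gamma$ has color $0$. The Dehn twist about $\gamma$ acts by
$$t_\gamma=e_\gamma+\theta(1-e_\gamma),$$
where $\theta$ is a primitive fifth root of unity. These operators give a projective representation of $\Mod(S)$, which is linear if $S$ is planar, and which is compatible with (1).
\item The group $\Gamma_g$ generated by the $t_\gamma$ on $V(\Si_g)$ preserves an $\BO$-lattice \cite{GM}.
\item The image of $\Mod(S)$ is dense in $PU(V(S))$ if $S=S_n$ with $n\geq4$, or if $S$ has genus at least two \cite[Section~6]{FLW}.
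\end{enumerate}

An operator $f$ is {\em supported} on a subspace if this subspace contains the image of $f-1$. A subgroup is {\em non-scalar} on $V$ if one of its elements does not act by a scalar.

\begin{lem}\label{normal}
Let a group act unitarily on $V$ with dense image in $PU(V)$. If $N$ and $N'$ are normal subgroups which are non-scalar on $V$, then $[N,N']\subset N\cap N'$ has dense image in $SU(V)$.
\end{lem}

\begin{proof}
Since $PU(V)$ is simple, both $N$ and $N'$ are dense in it. A commutator depends only on the classes of its entries in $PU(V)$, and commutators generate $SU(V)$.
\end{proof}

We also need three theorems on arithmetic groups. Let $U$ be a hermitian $K$-space, definite at the definite place and of signature $(p,q)$.
\begin{enumerate}
\setcounter{enumi}{4}
\item If $p,q\geq1$, then $SU(U)$ has strong approximation away from the indefinite place. So does the quadric $\ip zz=\nu$ in $U$, for $\nu\in F$ positive at the definite place \cite[Chapter~7]{PlR}.
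\item If $p,q\geq2$, an infinite normal subgroup of an arithmetic subgroup of $SU(U)$ has finite index \cite{Ma}.
\item If $p,q\geq2$, every arithmetic subgroup of $SU(U)$ contains a congruence subgroup. Indeed, the congruence kernel is central by work of Rapinchuk and Tomanov, and the metaplectic kernel is trivial because $SU(p,q)$ is not simply connected. See \cite{PrR}.
\end{enumerate}

\section{Mapping classes of small rank}

\begin{de}
Let $S$ be planar. An element of $\Mod(S)$ is guarded at the hole $y$ if it acts as the identity on $V(S,c)$ whenever $c(y)=0$.
\end{de}

\begin{lem}\label{guard}
Suppose that $c$ gives the color $\tau$ to at least four holes of the planar surface $S$. The elements which are guarded at all these holes form a normal subgroup which is non-scalar on $V(S,c)$.
\end{lem}

\begin{proof}
Let $y$ and $y'$ be two of these holes, and let $\gamma$ enclose just $y$ and $y'$. Then $t_\gamma t_{y'}^{-1}$ is guarded at $y$. It is not a scalar on $V(S,c)$, since both colors occur on $\gamma$. Now intersect over all $y$, using Lemma~\ref{normal}.
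\end{proof}

\begin{thm}\label{rank}
For every $g\geq4$ there is an element $f\in\Gamma_g$ of infinite order with $\operatorname{rank}(f-1)<g$.
\end{thm}

\begin{proof}
Let $B_n\subset\Mod(S_n)$ be the subgroup guarded at all holes. Let $r(n)$ be the least rank of $f-1$ on $V_n$, for $f\in B_n$ of infinite order modulo scalars on $V_n$. The torsion elements of $PGL(V_n)$ over $K$ have bounded order, so such elements $f$ exist by density, and $r(4)\leq2$. We claim that
\begin{equation}\label{double}
r(n')\leq 2r(n)\qquad\text{if }\ 4\leq n<n'\leq 2n.
\end{equation}

Obtain $S_{n'}$ by gluing pairs of pants to $n'-n$ holes of $S_n$. The summand of $V_{n'}$ where all holes of $S_n$ have color $\tau$ is a single copy of $V_n$. An element $f\in B_n$ realizing $r(n)$ is the identity on the other summands, so $f-1$ still has rank $r(n)$ on $V_{n'}$. For $b\in B_{n'}$, the commutator $[f,b]=f\cdot bf^{-1}b^{-1}$ lies in $B_{n'}$, and $[f,b]-1$ has rank at most $2r(n)$. By density, $[f,b]$ can be taken non-trivial and arbitrarily close to $1$. It then has infinite order modulo scalars. This proves (\ref{double}).

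Hence $r(n)\leq2^{k-1}<n$ for $2^{k-1}<n\leq2^k$. Finally, obtain $\Si_g$ by gluing a one-holed torus to each hole of $S_g$. The summand of $V(\Si_g)$ where these holes are all colored $\tau$ is again a single copy of $V_g$, and $B_g$ is trivial on the other summands.
\end{proof}

\section{Orthogonal tree vectors}

For a pants decomposition $\mathcal P$ of $S_n$, the tree vector $x_{\mathcal P}\in V_n$ spans the line where all curves of $\mathcal P$ are colored $\tau$. Consider the following statements.
\begin{itemize}
\item[(A)] For some $n$, two tree vectors in $V_n$ are orthogonal.
\item[(B)] For some $n\geq6$, the image of $\Mod(S_n)$ on $V_n$ is arithmetic.
\item[(C)] For some $n\geq4$, an element of $\Mod(S_{n+1})$ acts as a scalar on $V_{n+1}$, but not on the space $V_n$ obtained by recoloring one hole by $0$.
\end{itemize}

\begin{thm}\label{ABC}
Each of {\rm(A)} and {\rm(B)} implies {\rm(C)}.
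\end{thm}

\begin{proof}
Assume (B). As $V_n\supset V_4\otimes V_4$, its signature is at least $(2,2)$. If (C) were false, filling a hole would induce a surjection from the projective image on $V_n$ to the projective image on $V_{n-1}$. The latter is infinite. The kernel is also infinite, by Lemmas~\ref{guard} and~\ref{normal}. This contradicts (6).

Now assume (A). Let $B$ be a holed sphere with orthogonal tree vectors $x_{\mathcal P}$ and $x_{\mathcal P'}$, and with as few holes as possible. Let $m\geq2$ be the number of its pairs of pants, and choose two holes $o$ and $y$. After filling $y$, the curves of $\mathcal P$ and $\mathcal P'$ give two pants decompositions of a smaller sphere. Their tree vectors $\bar x$ and $\bar x'$ are not orthogonal, by minimality.

Put $N=2m+1$ and $C=S_N$. Form $S$ by gluing copies $B_1,\dots,B_N$ of $B$ to $C$ along $o$. Let $V^0$ be the space of $S$ with the copies $y_1,\dots,y_N$ of $y$ colored $0$, and all other holes colored $\tau$.

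Order the pairs of pants of $\mathcal P$ so that the union $B^j$ of the first $j$ of them is connected and contains $o$. Let $\mathcal C^j$ consist of $o$ and the boundary curves of these $j$ pairs of pants, with $y$ left out. On $\bigoplus_cV(S,c)$ we have the commuting projectors
$$\pi_i^j=\prod_{\gamma\in\mathcal C^j}(1-e_{\gamma_i}),\qquad \Pi_j=\prod_{i=1}^N\pi_i^j,$$
where $\gamma_i$ is the copy of $\gamma$ in $B_i$. Let $U_j$ be the sum of the joint eigenspaces on which $\pi_i^j=1$ for all but at most $j$ values of $i$.

The group $SU(V(C))$ acts on the image of $\Pi_0$ through the tensor factor $V(C)$. If $\Pi\leq\Pi_0$ is a projector acting on the other factors, write $u^\Pi=1+\Pi(u-1)$. For commuting $\Pi$ and $\Pi'$, inspection of the four joint eigenspaces gives
\begin{equation}\label{and}
[u^{\Pi},w^{\Pi'}]=[u,w]^{\Pi\Pi'}.
\end{equation}

\begin{lem}\label{threshold}
For $0\leq j\leq m$ there is a subgroup $H_j\subset\Mod(C\cup B_1^j\cup\dots\cup B_N^j)$ whose elements are supported on $U_j$, and whose closure on $V^0$ contains $u^{\Pi_j}$ for all $u\in SU(V(C))$.
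\end{lem}

Granting this for the moment, let $H$ and $H'$ be the groups $H_m$ obtained from $\mathcal P$ and $\mathcal P'$. On $V(S)$, the operator $\pi_i^m$ projects the factor of $B_i$ onto $x_{\mathcal P}$, and its analogue for $\mathcal P'$ projects that factor onto $x_{\mathcal P'}$. So their product is zero. Since $N>2m$, it follows that $H$ and $H'$ have orthogonal supports in $V(S)$. Hence they commute there.

On $V^0$, the projectors $\Pi_m$ and $\Pi'_m$ are the identity on $V(C)$ tensored with the projectors $P$ and $P'$ onto $\bar x^{\otimes N}$ and $\bar x'^{\otimes N}$. If $u^{\Pi_m}$ and $w^{\Pi'_m}$ commute, then
$$(u-1)(w-1)\otimes PP'=(w-1)(u-1)\otimes P'P.$$
Since $\tr(PP')\neq0$, taking the trace over the second factor gives $uw=wu$. Thus the two connected groups formed by the $u^{\Pi_m}$ and the $w^{\Pi'_m}$ do not commute. They do not commute modulo scalars either, as scalar commutators lie in a finite set.

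We conclude that some $R\in[H,H']$ is trivial on $V(S)$ and is not a scalar on $V^0$. Change the colors of $y_1,\dots,y_N$ from $\tau$ to $0$ one at a time, and let $y_k$ be the first hole after which $R$ is not a scalar. Filling $y_1,\dots,y_{k-1}$ gives (C).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{threshold}]
For $H_0$ take the subgroup of $\Mod(C)$ guarded at all holes, and apply Lemmas~\ref{guard} and~\ref{normal}.

Suppose $H_j$ is given. Let $G_i\subset\Mod(C\cup B_i^{j+1})$ be the subgroup guarded at all holes other than $y_i$. By the same two lemmas, its closure contains the special unitary group of the space where all these holes are colored $\tau$ and $y_i$, if present, is colored $0$. In particular its closure on $V^0$ contains all operators $u^{\Pi_0\pi_i^{j+1}}$. Let $H_{j+1}$ be generated by the elements
$$f=[f_1,[f_2,\dots,[f_{N-1},f_N]\dots]],\qquad f_i=[h_i,b_i],\quad h_i\in H_j,\ b_i\in G_i.$$
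The assertion about the closure follows from (\ref{and}), since iterated commutators of this shape generate $SU(V(C))$.

It remains to bound the support. Let $U_{j,i}$ be the sum of the joint eigenspaces where $\pi_l^j=1$ for all but at most $j$ indices $l\neq i$. It contains $U_j$, and it is preserved by $b_i$, which commutes with $\pi_l^j$ for $l\ne i$. So $f_i$ is supported on $U_{j,i}$. Therefore $f$ is supported where $\pi_l^j=1$ for all but at most $j+1$ values of $l$.

Next let $\gamma\in\mathcal C^{j+1}\setminus\mathcal C^j$. All $h_l$ and $b_l$ commute with $e_{\gamma_i}$. On the image of $e_{\gamma_i}$ the element $b_i$ is trivial, and hence so are $f_i$ and $f$. Thus $f$ is also supported on the kernel of every such $e_{\gamma_i}$. The two bounds together say that $f$ is supported on $U_{j+1}$.
\end{proof}

\begin{rem}\label{planar}{\em
An example for (A) cannot be a plane graph. The invariant of a plane trivalent graph is, up to a non-zero factor and Galois conjugation, its flow polynomial at $(3-\sqrt5)/2$. The flow polynomial of a bridgeless graph has no root in the interval $(0,1)$.}
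\end{rem}

\section{Controlled operators}\label{sec.control}

From now on we assume (C). Let $y$ be the recolored hole of $S_{n+1}$. Let $\mathcal N$ be the normal subgroup of $\Mod(S_{n+1})$ which acts trivially for every coloring, except for the one where $y$ is the only hole colored $0$. By (C) and Lemmas~\ref{normal} and~\ref{guard}, this subgroup is non-scalar on $V_n$.

Gluing a pair of pants to a hole other than $y$, we see that an element of $\mathcal N$ gives (C) for $n+1$. So we may fix $n\geq10$. Put $W=V_n$. It contains $V_4^{\otimes4}$, so its signature is at least $(8,8)$. Let $\Gamma_W$ be the image of $\Mod(S_n)$ in $U(W)$.

Write $\Si_g$ as the union of $S_n$, of $n-1$ one-holed tori, and of a surface $A$ of genus $g-n+1$ with one hole. The summand of $V(\Si_g)$ where all holes of $S_n$ are colored $\tau$ is $W\otimes V(A)$. For an orthogonal projector $P$ on $V(A)$ and $u\in SU(W)$, let $u^P$ act as $1+(u-1)\otimes P$ on this summand, and as the identity on the others. Then
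$$N_P=\{u\in\Gamma_W\cap SU(W)\ |\ u^P\in\Gamma_g\}$$
is a normal subgroup of $\Gamma_W$.

\begin{de}
The projector $P$ is available if $N_P$ is non-scalar. A graph vector is a vector spanning a one-dimensional joint eigenspace of the projectors $e_\gamma$, for some family of disjoint curves $\gamma$.
\end{de}

\begin{prop}\label{avail}
The projector onto the span of any set of pairwise orthogonal graph vectors of $V(A)$ is available.
\end{prop}

\begin{proof}
The identity is available by Lemma~\ref{guard}. Let $\gamma$ be a curve in $A$. Join $S_n$ by a band in $A$ to a collar on one side of $\gamma$. The union is a copy of $S_{n+1}$ with $y=\gamma$. An element of $[\mathcal N,\mathcal N]$ acts trivially where $\gamma$ has color $\tau$. Where $\gamma$ has color $0$, we may cut along $\gamma$ and fill the holes, after which $S_{n+1}$ has become isotopic to $S_n$. So the element acts as $u^{e_\gamma}$, where $u$ is its action on $W$. Hence $e_\gamma$ is available.

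We have $N_{1-P}\supset N_1\cap N_P$, and $N_{P+P'}\supset N_P\cap N_{P'}$ if $PP'=0$. By (\ref{and}), $N_{PP'}\supset[N_P,N_{P'}]$ if $P$ and $P'$ commute. Lemma~\ref{normal} now gives the result.
\end{proof}

The groups $N_P$ shrink as $g$ grows, and we know nothing about their index. What makes them usable is that the integer $k$ in the next proposition does not depend on $N$. Let $\Omega_k(N)\subset\End(W)$ be the set of sums of $k$ terms $\pm\zeta^j(u-1)$ with $u\in N$.

\begin{prop}\label{waring}
There is an integer $k$ with the following property. For every non-scalar normal subgroup $N$ of $\Gamma_W$ contained in $SU(W)$, the set $\Omega_k(N)$ contains all elements of sufficiently small norm in some $\BO$-lattice of $\End(W)$.
\end{prop}

Let $\Delta\subset SU(V_4)$ be the image of the commutator subgroup of $\Mod(S_4)$. The following lemma is proved at the end of the section.

\begin{lem}\label{traces}
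There are an integer $k_0$ and a non-zero ideal $\mathfrak a\subset\BO_F$ such that every element of $\mathfrak a$ of sufficiently small absolute value is a sum of $k_0$ terms $\pm\tr\delta$ with $\delta\in\Delta$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{waring}]
Let $\gamma\subset S_n$ cut off a copy of $S_4$ containing three holes of $S_n$. Then $\Delta$ acts trivially on $e_\gamma W$, and $(1-e_\gamma)W$ is a sum of copies of $V_4$. By density there is $u\in N$ with $X=(1-e_\gamma)ue_\gamma\neq0$. We have
$$5X=\sum_{j=0}^4\theta^{-j}\,t_\gamma^j(u-1)t_\gamma^{-j}\in\Omega_5(N).$$
For $\delta\in\Delta$ we have $\delta X\delta^{-1}=\delta X$ and $(\delta+\delta^{-1})X=(\tr\delta)X$. The sets $\Omega_k(N)$ are stable under conjugation by $\Gamma_W$, so $5(\tr\delta)X\in\Omega_{10}(N)$. Since $\BO=\BO_F+\zeta\BO_F$, Lemma~\ref{traces} gives $zX\in\Omega_{20k_0}(N)$ for all small $z\in5\mathfrak a\BO$.

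For $a,b\in N$, the identity $a(u-1)b=(aub-1)-(ab-1)$ shows that $z\,aXb\in\Omega_{40k_0}(N)$. As $N$ is absolutely irreducible, some $(\dim W)^2$ of the matrices $aXb$ form a basis of $\End(W)$. So $k=40k_0(\dim W)^2$ will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{traces}]
The group $SU(V_4)$ is the norm one group of a quaternion division algebra $\mathcal A$ over $F$. We first recall why $\Delta$ is arithmetic (compare \cite{DM,FK}). By (3), the projective image of $\Mod(S_4)$ is a Fuchsian group at the indefinite place. It is infinite, and by the lantern relation it is generated by two elements of order five whose product has order five. Such a group fixes a point in any action on a tree, so it is not a free product of cyclic groups. It is therefore cocompact. Its abelianization is finite, so $\Delta$ is a lattice contained in an arithmetic group.

Let $x_0$ be the trace of a non-central element of $\Delta$. Then $|x_0|<2$, and $x_0^2-4$ is a non-square at each place where $\mathcal A$ ramifies. The same holds for $x=x_0+z$ whenever $z$ is small and lies in a suitable non-zero ideal $\mathfrak b$. For such $x$, the algebra $\mathcal A$ contains an element of norm $1$ and trace $x$, and this element lies in a maximal order \cite{Vi}.

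There are finitely many conjugacy classes of maximal orders. Choose representatives, and an integer $l\geq2$ such that the $l$-th power of each of their norm one elements lies in $\Delta$. Let $C_l$ be the monic polynomial with $C_l(s+s^{-1})=s^l+s^{-l}$. Then $C_l(x_0+z)$ is a trace of $\Delta$ for all small $z\in\mathfrak b$.

Fix a very small non-zero $b\in\mathfrak b$. The $(l-1)$-th difference of $C_l$ with step $b$ is $l!\,b^{l-1}x$ plus a constant. Subtracting its value at $x_0$ from its value at $x_0+z$ expresses $l!\,b^{l-1}z$ as a signed sum of $2^l$ traces.
\end{proof}

\section{An arithmetic subgroup of $\Gamma_g$}\label{sec.sub}

For a subspace $U\subset V(\Si_g)$, we let $SU(U)$ act trivially on $U^\perp$.

\begin{de}
The subspace $U$ is full if $\Gamma_g$ contains a finite index subgroup of $\Lambda_g\cap SU(U)$.
\end{de}

\begin{thm}\label{sub}
Assume {\rm(C)}. For all large $g$ there is a vector $\psi\in V(A)$ such that $W\otimes\psi$ is full.
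\end{thm}

\begin{proof}
{\em Step 1. Some vectors in genus three.} Write $\Si_3$ as the union of a pair of pants and three one-holed tori $T,T_1,T_2$. Choose non-separating curves $m_j\subset T_j$. Let $E\subset V(\Si_3)$ be the plane where $\partial T,\partial T_1,\partial T_2$ have color $0$ and $m_1,m_2$ have color $\tau$. Let $E'$ be the five-dimensional summand where $\partial T$ has color $\tau$. Every non-separating curve in $T$ has color $\tau$ on $E'$.

Let $a,b\subset T$ be curves meeting once. The twists $t_a,t_b$ generate the icosahedral group on the projective line of $E$, since they give a non-trivial quotient of the $(2,3,5)$ triangle group. In particular the lines $e_aE$ and $e_bE$ are distinct. Let $\phi$ and $\phi'$ span them. The two eigenlines of $t_a$ are antipodal vertices of the icosahedron, and some element of the group exchanges them. So there are non-separating curves $a_1,a_2\subset T$ for which $E$ is the orthogonal sum of the lines $E\cap\ker e_{a_j}$.

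For $j=1,2$, color $a_j,m_1,m_2$ by $\tau$ and $\partial T_{3-j}$ by $0$. This defines a copy of $V_4$, spanned by $E\cap\ker e_{a_j}$ and by a vector $\eta_j\in E'$. The vectors $\eta_1,\eta_2$ have different colors on $\partial T_1$, so the two planes are orthogonal. By (4), each plane contains a graph vector $v_j$ with non-zero components in both $E$ and $E'$. Let $\iota:E\to E'$ be the projection onto the span of $v_1,v_2$ followed by the projection onto $E'$. It is injective.

We claim that there are orthogonal graph vectors $\xi_1,\xi_2,\xi_3\in E'$ such that the numbers
$$c_i=\frac{\ip{\iota\phi}{\xi_i}\ip{\xi_i}{\iota\phi'}}{\ip{\xi_i}{\xi_i}}\in K$$
positively span $\BC$ at the definite place. Since $\iota\phi$ and $\iota\phi'$ are independent, their complex span contains vectors $y_1,y_2,y_3$ for which the $\ip{\iota\phi}{y_i}\ip{y_i}{\iota\phi'}$ are the cube roots of unity. The orthogonal complement of this span in $E'$ has dimension three. So for small $\epsilon$ the $\epsilon y_i$ are the projections of an orthonormal triple. The required property is open, and (4) applied to $\Si_3\setminus T$ proves the claim.

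\smallskip
{\em Step 2. Repeating the weights.} In a copy of $V_4$ in $V(\Si_2)$, take an orthogonal basis of graph vectors $\beta_0,\beta_1$, and a graph vector $\beta$ orthogonal to neither. Put
$$\mu_l=\frac{\ip\beta{\beta_l}\ip{\beta_l}\beta}{\ip{\beta_l}{\beta_l}},\qquad\lambda=\frac{\mu_1}{\mu_0}\in F.$$
The number $\lambda$ is positive at the definite place and negative at the indefinite place. Hence the cone generated by the six numbers $c_i,\lambda c_i$ in $K\otimes\BR=\BC\times\BC$ contains the factor at the definite place. It also surjects onto the other factor, since the $c_i$ span $K$ over $F$. So it is everything. Consequently there are integers $M,k_1\geq1$ such that each of the numbers $\pm\zeta^jM$ is a sum of at most $k_1$ of these six numbers, with repetitions allowed.

Let $k$ be as in Proposition~\ref{waring}, and put $m=kk_1+3$. None of these choices depends on $g$. Suppose that $A$ has genus at least $2m+4$. Cut off from $A$ one piece of genus three and $m$ pieces of genus two along curves colored $0$, and fix a graph vector on the rest. This embeds $V(\Si_3)\otimes V(\Si_2)^{\otimes m}$ in $V(A)$, and tensor products of graph vectors become graph vectors. We rescale the form so that the embedding is isometric. Put
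$$\psi=\phi\otimes\beta^{\otimes m},\qquad\psi'=\phi'\otimes\beta^{\otimes m}.$$

Let $\Xi$ be the set of vectors $\xi_i\otimes\beta_{l_1}\otimes\dots\otimes\beta_{l_m}$. They are pairwise orthogonal. Give such a vector $\xi$ the weight $c(\xi)=c_i\mu_{l_1}\cdots\mu_{l_m}$. With $\kappa=\mu_0^{m-1}\mu_1$, each of the weights $\kappa c_i$ and $\kappa\lambda c_i$ occurs at least $m$ times.

Let $P_\xi$ be the projector onto $\xi$, and $N=\bigcap_\xi N_{P_\xi}$. This normal subgroup is non-scalar by Proposition~\ref{avail} and Lemma~\ref{normal}. By the choice of $m$, every element of $\kappa M\,\Omega_k(N)$ can be written as
\begin{equation}\label{X}
X=\sum_{\xi\in\Xi}c(\xi)(u_\xi-1),\qquad u_\xi\in N.
\end{equation}

\smallskip
{\em Step 3. Prescribing a block.} The projector $P$ onto the span of the two vectors $v_j\otimes\beta^{\otimes m}$ is available. By density we may choose $h\in N_P$ with $h-1$ invertible. Given elements $u_\xi\in N$, put
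$$f=(h^P)^{-1}\Big(\prod_{\xi}u_\xi^{P_\xi}\Big)h^P\in\Gamma_g.$$
The middle factor is $1+\sum_\xi(u_\xi-1)\otimes P_\xi$. The component of $h^P(w\otimes\psi)$ on which $\partial T$ has color $\tau$ is $(h-1)w\otimes\iota\phi\otimes\beta^{\otimes m}$, and similarly for $\psi'$. So with $\alpha=\ip\psi{\psi'}$ and $X$ as in (\ref{X}),
$$\ip{f(w\otimes\psi)}{w'\otimes\psi'}=\ip{\big(\alpha+(h^{-1}-1)X(h-1)\big)w}{w'}.$$

By Proposition~\ref{waring}, there is a congruence subgroup $\Lambda'\subset SU(W)$ such that for all $u\in\Lambda'$ close enough to $1$, the matrix $\alpha(h^{-1}-1)^{-1}(u-1)(h-1)^{-1}$ has the form (\ref{X}). For such $u$ we obtain $f\in\Gamma_g$ with
\begin{equation}\label{block}
\ip{f(w\otimes\psi)}{w'\otimes\psi'}=\ip{uw\otimes\psi}{w'\otimes\psi'}\qquad(w,w'\in W).
\end{equation}

\smallskip
{\em Step 4. Using the braid relation.} The operators $f$, $t_a$ and $t_b$ preserve
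$$Q=W\otimes\big((E\otimes\beta^{\otimes m})\oplus(E'\otimes V(\Si_2)^{\otimes m})\big).$$
On $Q$, the images of $e_a$ and $e_b$ are exactly $W\otimes\psi$ and $W\otimes\psi'$. By (\ref{block}), the formulas
$$\Phi(uw\otimes\psi)=f(w\otimes\psi),\qquad\Phi(w\otimes\psi')=w\otimes\psi'$$
define an isometric embedding $\Phi$ of $W\otimes E\otimes\beta^{\otimes m}$ into $Q$. It follows that
$$\Phi\,t_a=(ft_af^{-1})\,\Phi,\qquad\Phi\,t_b=t_b\,\Phi.$$
The product $t_at_b$ takes the curve $a$ to $b$. So it takes $W\otimes\psi$ to $W\otimes\psi'$, where $\Phi$ is the identity. Therefore
$$(ft_af^{-1})\,t_b\,f(w\otimes\psi)=\Phi\big(t_at_b(uw\otimes\psi)\big)=t_at_b(uw\otimes\psi).$$
We have found an element of $\Gamma_g$ which preserves $W\otimes\psi$ and acts on it by $u$.

By (5), $\Lambda'$ is dense in a connected compact group, so it is generated by its elements near $1$. Hence every $u\in\Lambda'$ is induced in this way. We have no control over the action on the orthogonal complement, but this does not affect the conjugation of operators supported on $W\otimes\psi$. Thus $H=\Gamma_g\cap SU(W\otimes\psi)$ is normalized by $\Lambda'$. The group $H$ is infinite by Proposition~\ref{avail}, as $\psi$ is a graph vector, and it preserves a lattice. So $H\cap\Lambda'$ is an infinite normal subgroup of $\Lambda'$, and (6) completes the proof.
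\end{proof}

\section{Arithmeticity in large genus}

\begin{thm}\label{main}
If {\rm(C)} holds, then $\Gamma_g$ is arithmetic for all large $g$.
\end{thm}

\begin{cor}
If $\Gamma_g$ is thin for infinitely many $g$, then no two tree vectors are orthogonal, the image of $\Mod(S_n)$ is thin for all $n\geq6$, and filling a hole induces a homomorphism from the projective image of $\Mod(S_{n+1})$ onto that of $\Mod(S_n)$ for all $n\geq4$.
\end{cor}

Full subspaces are enlarged by means of the following lemma, whose proof we postpone.

\begin{lem}\label{kneser}
If $U_1$ and $U_2$ are full, and $U_1\cap U_2$ has signature at least $(3,3)$, then $U_1+U_2$ is full.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be a maximal full subspace containing the subspace $W\otimes\psi$ of Theorem~\ref{sub}. It contains a plane of signature $(1,1)$, so $\Gamma_g$ contains an element of infinite order supported on a plane. Let $f$ be any conjugate of this element in $\Gamma_g$. Then $fU$ is full, and $U\cap fU$ has codimension at most two in $U$. By Lemma~\ref{kneser} and maximality, $fU=U$. These conjugates generate a non-scalar normal subgroup, which is irreducible by Lemma~\ref{normal}. Hence $U=V(\Si_g)$.
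\end{proof}

\begin{proof}[Proof of Lemma~\ref{kneser}]
Subspaces of full subspaces are full. By induction we may therefore assume that $U_0=U_1\cap U_2$ has codimension one in $U_1$ and in $U_2$. We work in $U=U_1+U_2$, and let $L$ be its intersection with the invariant lattice. Write $U_1=a^\perp$ and $U_2=b^\perp$ with $a,b\in L$, and choose a non-zero $e\in L\cap U_0$.

Adeles are taken away from the indefinite place. By (7), there are compact open subgroups $\mathcal K_i=\prod_v\mathcal K_{i,v}$ of the adelic groups of $SU(U_i)$ whose groups of rational points $G_i$ lie in $\Gamma_g$. We use the following consequence of (5).
\begin{itemize}
\item[($*$)] Two rational vectors of $U$ in the same $\mathcal K_i$-orbit are in the same $G_i$-orbit.
\end{itemize}
Indeed, by Witt's theorem they differ by a rational element of $SU(U_i)$. The stabilizer of either vector is the special unitary group of an indefinite subspace. Strong approximation in this stabilizer allows us to move the rational element into $\mathcal K_i$.

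Let $\mathcal S$ be a finite set of places containing the definite place and those above $2$ and $5$, and so large that for finite $v\notin\mathcal S$ the following hold. The lattice $L_v$ is the direct sum of the lines generated by $a$ and $b$ and a unimodular lattice in $U_0$. The norms of $a,b,e$ and the Gram determinant of $(a,b)$ are units. The group $\mathcal K_{i,v}$ is the whole stabilizer of $L_v$. At such places, $\mathcal K_{i,v}$ is transitive on the primitive vectors of $U_i$ of any given norm, and every integer is the norm of a primitive vector of $U_0$. (At a split place, primitive means non-zero modulo each of the two primes above it.)

By Zariski density, choose $z_0\in G_2a$ with $\ip{z_0}e\neq0$. Let $G$ be the group generated by $G_1$ and $G_2$. We claim that {\em every $z\in L$ with $\ip zz=\ip aa$ which is close enough to $z_0$ at the places of $\mathcal S$ lies in $Ga$.}

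We first arrange that the projection of $z$ to $U_1$ is primitive outside $\mathcal S$. This is automatic at places not dividing $\ip ze\neq0$. At each of the finitely many other places, an integral element of $SU(\{b,e\}^\perp)$ moves the reductions of $z$ off the line spanned by $a$. By (5) we approximate these elements by one element of $G_2$ which fixes $e$ and is close to $1$ at $\mathcal S$. We replace $z$ by its image. Since $\ip ze$ is unchanged, no new bad places appear.

Now consider the variety
$$Z=\{z^*\in U\ |\ \ip{z^*}{z^*}=\ip aa,\ \ \ip{z^*}a=\ip za,\ \ \ip{z^*}b=\ip ab\}.$$
It is a translate of a quadric $\ip yy=\nu$ in $U_0$. Here $\nu$ is close at $\mathcal S$ to the norm of the $U_0$-component of $z_0$, which is not zero. At each place, the points of $Z$ in $\mathcal K_{1,v}z\cap\mathcal K_{2,v}a$ form an open set. We check that it is not empty.

For $v\in\mathcal S$, rescaling the $U_0$-component of $z_0$ gives a point of $Z$ near $z_0$. The vector $z_0$ is proportional neither to $a$ nor to $b$, so both orbit maps have local sections near it. The point thus lies in both orbits when $z$ is close to $z_0$. For $v\notin\mathcal S$, every integral point of $Z$ with primitive $U_0$-component lies in both orbits. Such points exist, and if $v$ does not divide $\nu$ then all integral points are of this kind.

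By (5), there is a rational point $z^*\in Z$ in $\mathcal K_1z\cap\mathcal K_2a$. By $(*)$, we have $z\in G_1z^*$ and $z^*\in G_2a$. This proves the claim.

Finally, let $\Lambda_U=\Lambda_g\cap SU(U)$, and let $D\subset\Lambda_U$ consist of the elements close enough to $1$ at $\mathcal S$. By the claim, $Dz_0\subset Gz_0$. The stabilizer of $z_0$ in $\Lambda_U$ is conjugate under $G$ to that of $a$, so it meets $G$ in a subgroup of finite index. Hence $D$ lies in finitely many right cosets of $G$. By compactness, finitely many right translates of $D$ cover $\Lambda_U$. So $G$ has finite index in $\Lambda_U$.
\end{proof}

\end{document}
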